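\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Bloc}{\widetilde{\mathscr{B}}^{loc}_n}
\newcommand{\Aloc}{\mathscr{A}^{loc}_n}
\newcommand{\id}{\mathrm{id}}
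\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Coherent IC-sheaves and positivity]
{Coherent IC-sheaves and the dual canonical basis: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Fujita proved that the irreducible equivariant perverse
coherent sheaves on the affine Grassmannian of $GL_n$ give the dual
canonical basis of a quantum unipotent cell of $LSL_2$. We give a short
proof, by showing that the class of each such sheaf, multiplied by frozen
variables, is the character of a module over a quiver Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Oo=\C[\![t]\!]$. The equivariant perverse coherent sheaves on the
affine Grassmannian of $GL_n$ form a monoidal abelian category of finite
length~\cite{AB10,BFM05}. Cautis and Williams~\cite{CW19} found an
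isomorphism between its Grothendieck ring
$K^{GL_n(\Oo)\rtimes\C^\times}(\Gr_{GL_n})$ and a quantum unipotent cell
of type $\mathsf{A}_1^{(1)}$. The first ring has a basis of IC-classes, and
the second has the dual canonical basis. The main theorem of~\cite{FF21}
says that these bases agree.

The proof in~\cite{FF21} transfers the question to the nilpotent cones of
type $A$, where it is answered by a theorem of Bezrukavnikov~\cite{Bez06}.
That theorem depends on a coherent-constructible equivalence and on
Deligne's theory of weights. The same strategy is developed further
in~\cite{DK26}. Shan, Varagnolo and Vasserot~\cite{SVV19} compare the
sheaves with modules over quiver Hecke algebras by means of mixed
categories, a Radon transform and the derived Satake equivalence. The most
direct proof we know is due to Cautis and Vasserot~\cite{CV26}, and covers
Coulomb branches of other Dynkin quivers as well. They construct a monoidal
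functor from quiver Hecke modules to sheaves. They then show that it is
exact, that it takes simple modules to simple objects or to zero, and that
it reaches every simple object up to localization.

For the equality of the two bases, much less is needed. It is enough to
know that each IC-class is a \emph{nonnegative} combination of dual
canonical basis elements. Indeed, a dual PBW element is the class of a
perverse sheaf and is congruent to a single dual canonical basis element
modulo $q^{-1}$. In the absence of cancellation, bar-invariance forces one
of its composition factors to have exactly that class.

To get the nonnegativity, we go from sheaves to modules, and we keep track
only of characters. The Kashiwara operators $e_0',e_1'$ turn out to be
$q$-commutators with two line bundles $\Mm_0,\Mm_1$ on projective spaces in
$\Gr_{GL_n}$. In the Beilinson--Drinfeld Grassmannian, such a commutator is
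the class of the cokernel of an injective morphism. The quiver Hecke algebra
acts on the iterated cokernels, and this gives the required module. We never
have to prove that a functor from modules to sheaves is exact, or that a
module is simple. The geometry involved is that of two elementary flops.

Apart from the results which set up the two bases and the isomorphism, one
deep theorem is used: characters of quiver Hecke modules in characteristic
zero are nonnegative in the dual canonical basis~\cite{VV11,Rou12}. It comes
from the decomposition theorem for Lusztig's sheaves on quiver
representations, does not involve coherent sheaves, and is needed
in~\cite{CV26} too. Our argument does not yield the categorical
statements of~\cite{SVV19,CV26}.

\subsection{Origin of the methods}
The closest earlier work is~\cite{CV26}, whose starting point is also a
quiver Hecke action on convolutions of moving objects. Actions of this type
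go back to Kang, Kashiwara and Kim~\cite{KKK18}, and their formulation with
pro-objects to~\cite{KKOP23}. The use of the Beilinson--Drinfeld
Grassmannian to produce $R$-matrices of coherent sheaves is due
to~\cite{CW19}. Our iterated cokernels are modelled on the treatment of
cyclotomic quotients by Kang and Kashiwara~\cite{KK12}; see also Vera's
categorification of the adjoint action~\cite{Ver20}. What we add is the
application of that construction to an arbitrary simple perverse coherent
sheaf, together with the reduction to nonnegativity. The normalizations are
those of~\cite{FF21}, but none of the results proved there is used.

\subsection{Conventions}
We fix $n\ge1$ and put $\N=\Z_{\ge0}$. The group $\C^\times$ acts by the
fourfold cover of loop rotation. The twist by its character of weight $m$
is written $q^{m/2}$, so that $t$ has class $q^2$. A morphism $A\to B$ of
degree $m$ is a morphism $q^mA\to B$, and we usually omit the twist. If
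$xy=q^myx$, we put $x\odot y=q^{-m/2}xy$.

\section{The quantum unipotent cell}

\subsection{The algebra $U^+$ and its dual}
Let $\mathsf{Q}=\Z\alpha_0\oplus\Z\alpha_1$, with $(\alpha_i,\alpha_i)=2$
and $(\alpha_0,\alpha_1)=-2$. Let $\varpi_0,\varpi_1$ be the fundamental
weights. Let $U$ be the quantum group of type $\mathsf{A}_1^{(1)}$ over
$\Q(q^{1/2})$, with generators $e_i,f_i,K_i^{\pm1}$, and let $U^+$ be the
subalgebra generated by $e_0,e_1$. We use the twisted coproduct $r$, the maps
$r_i$ and ${}_ir$, the bilinear form and the canonical basis $\mathbf{B}$
of~\cite{Lus93}, with $v=q$.

Let $A$ be the graded dual of $U^+$, with the product dual to $r$, and let
$\mathbf{B}^*$ be the basis dual to $\mathbf{B}$. The bilinear form,
normalized by $(e_i,e_i)=(1-q^{-2})^{-1}$, gives an algebra isomorphism
$\psi\colon U^+\to A$. Define operators $e_i'$ on $A$ by
$(e_i'\xi)(u)=\xi(e_iu)$. The definitions give
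$e_i'\psi(x)=(1-q^{-2})^{-1}\psi({}_ir(x))$ and
\begin{equation}\label{Eq:Leibniz}
e_i'(\xi\eta)=e_i'(\xi)\,\eta+q^{(\alpha_i,\beta)}\xi\,e_i'(\eta)
\qquad\text{for $\xi$ of weight $\beta$.}
\end{equation}
The bar involution $\iota$ is the anti-automorphism of $A$ which inverts
$q^{1/2}$ and fixes $q^{(\beta,\beta)/4}b$ for each $b\in\mathbf{B}^*$ of
weight $\beta$.

\subsection{The dual PBW and dual canonical bases}
Let $T_i$ be the automorphism $T'_{i,-1}$ of~\cite[37.1.3]{Lus93}. Let
$\theta$ be $T_1$ followed by the diagram automorphism $0\leftrightarrow1$.
For $k\ge1$, the root vectors of the word $s_0s_1s_0\cdots$ are
\[
E_k=\theta^{k-1}(e_0)\in U^+,\qquad\text{of weight }
\beta_k=k\alpha_0+(k-1)\alpha_1 .
\]
Put $X_k=q^{1/2}(1-q^{-2})\psi(E_k)$. The rescaled dual PBW elements are
\[
\widetilde E(\bfa)=q^{\sum_{k<l}a_ka_l}X_1^{a_1}\cdots X_{2n}^{a_{2n}},
\qquad \bfa\in\N^{2n}.
\]
They form a $\Z[q^{\pm1/2}]$-basis of a subalgebra $\mathscr{A}_n\subset A$.

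\begin{Thm}[{\cite[Theorem 4.29]{Kim12}}]\label{Thm:Kimura}
The algebra $\mathscr{A}_n$ has a basis
$\{\widetilde B(\bfa)\mid\bfa\in\N^{2n}\}$ whose elements have the form
$q^{(\beta,\beta)/4}b$, with $b\in\mathbf{B}^*$ of weight $\beta$. The
transition matrix is unitriangular, and
\[
\widetilde E(\bfa)\in\widetilde B(\bfa)+
\sum_{\bfa'\ne\bfa}q^{-1}\Z[q^{-1}]\,\widetilde B(\bfa').
\]
\end{Thm}

\subsection{Frozen variables}
Put $w_n=(s_0s_1)^n$. For $i=0,1$, the frozen variable $D_i\in\mathscr{A}_n$
is the $\iota$-invariant rescaling of the quantum minor
$D_{\varpi_i,w_n\varpi_i}$. It has weight $\varpi_i-w_n\varpi_i$.

\begin{Thm}[{\cite[Propositions 4.2 and 4.5]{KO17}}]\label{Thm:KO}
If $\xi\in\mathscr{A}_n$ has weight $\beta$, then
\begin{equation}\label{Eq:frozen}
D_i\,\xi=q^{-(\varpi_i+w_n\varpi_i,\beta)}\xi\,D_i .
\end{equation}
The quantum unipotent cell $\Aloc=\mathscr{A}_n[D_0^{-1},D_1^{-1}]$ has the
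$\iota$-invariant $\Z[q^{\pm1/2}]$-basis
\[
\Bloc=\{\widetilde B(\bfa)\odot D_0^{-l_0}\odot D_1^{-l_1}\mid
\bfa\in\N^{2n},\ l_0,l_1\in\N\}.
\]
\end{Thm}

Clearly \eqref{Eq:frozen} then holds for all homogeneous $\xi\in\Aloc$.

\section{Perverse coherent sheaves on the affine Grassmannian}

\subsection{The category}
The ind-scheme $\Gr=\Gr_{GL_n}$ parametrizes $\Oo$-lattices $L$ in
$\C(\!(t)\!)^n$, with base point $L_0=\Oo^n$. Let $\Cc$ be the category of
$GL_n(\Oo)\rtimes\C^\times$-equivariant perverse coherent sheaves on $\Gr$.
As in~\cite{BFM05,CW19}, formal half-integral cohomological degrees are
allowed. This category has finite length~\cite{AB10}, and the convolution
$*$ is exact in each variable~\cite{BFM05}. Let $\KK$ be its Grothendieck
ring.

We allow objects supported on nonreduced closed subschemes of finite type.
This does not change the simple objects or the ring $\KK$, since simple
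objects come from reduced orbit closures~\cite[Proposition 4.11]{AB10}.
Convolution remains exact, by d\'evissage.

Up to twists, the simple objects are the IC-extensions $\Pp_{\nu,\mu}$ of
the irreducible bundles $\mathcal{V}_\mu$ on the orbits $\Gr^\nu$. They are
normalized to restrict to
$q^{\langle\nu,\mu\rangle+m/2}\mathcal{V}_\mu[m/2]$ on $\Gr^\nu$, where
$m=\dim\Gr^\nu$. Their classes form a $\Z[q^{\pm1/2}]$-basis
$\mathscr{P}_n$ of $\KK$.

For $\ell\in\Z$, let $\Pp_\ell$ be the simple object
$q^{\ell+(n-1)/2}(L_0/L)^{\ell}[\frac{n-1}2]$ on the projective space
$\{L\subset L_0\mid\dim L_0/L=1\}$. Put
\[
x_k=[\Pp_{n+1-k}]\qquad(k\in\Z).
\]

\subsection{The isomorphism of Cautis and Williams}

\begin{Thm}[\cite{CW19}; the integral form uses \cite{GLS13,KKKO18}]
\label{Thm:CW}
There is a $\Z[q^{\pm1/2}]$-algebra isomorphism $\Phi\colon\Aloc\to\KK$
with $\Phi(X_k)=x_k$ for $1\le k\le2n$. The elements $\Phi(D_0),\Phi(D_1)$
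are classes of invertible objects. The involution $\Phi\iota\Phi^{-1}$
fixes every element of $\mathscr{P}_n$.
\end{Thm}

Suppose that a simple object is supported on lattices of relative
codimension $d$ in $L_0$, and that the centre of $GL_n$ acts on it by the
character $m$. We assign to it the \emph{weight}
\[
\gamma=d\alpha_0+(nd-m)(\alpha_0+\alpha_1).
\]
This defines a $\mathsf{Q}$-grading of the ring $\KK$. It is preserved by
$\Phi$, because $x_k$ has weight $\beta_k$. Note that
$(\alpha_i,\gamma)=\pm2d$ is even.

\subsection{A quadratic relation}
The following is Drinfeld's familiar relation. Its proof for $n=2$ is
essentially the example in the introduction of~\cite{CW19}.

\begin{Lem}\label{Lem:quadratic}
Let $n\ge2$. For all $j,k\in\Z$ we have
\begin{equation}\label{Eq:quadratic}
x_jx_k-q^{-2}x_kx_j=q^{-2}x_{j+1}x_{k-1}-x_{k-1}x_{j+1}.
\end{equation}
The $E_k$ satisfy the same relation for $j\ge1$ and $k\ge2$.
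\end{Lem}

\begin{proof}
Up to a shift and a twist depending only on $a+b$, the object $\Pp_a*\Pp_b$
is the direct image of $\lambda_1^a\lambda_2^b$ from the variety of flags
$L_0\supset L_1\supset L_2$ with one-dimensional quotients
$\lambda_i=L_{i-1}/L_i$. The map $t\colon\lambda_1\to\lambda_2$ has degree
$2$ and vanishes on the divisor $\{tL_0\subset L_2\}$. So, with the same
normalization,
\[
[\Pp_a][\Pp_b]-q^2[\Pp_{a+1}][\Pp_{b-1}]
\]
is the direct image of the restriction of $\lambda_1^a\lambda_2^b$ to this
divisor. The divisor is the $\PP^1$-bundle $\PP(L_0/L_2)$ over its image.
By Weyl's formula for $GL_2$, the class changes sign under
$(a,b)\mapsto(b-1,a+1)$. For $a=n+1-k$ and $b=n+1-j$ this is
\eqref{Eq:quadratic}. The last assertion follows by applying $\Phi^{-1}$
for a sufficiently large rank.
\end{proof}

\section{Comparison with quiver Hecke algebras}

\subsection{The main theorem}

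\begin{Thm}[Finkelberg--Fujita]\label{Thm:main}
The isomorphism $\Phi$ maps $\Bloc$ bijectively onto $\mathscr{P}_n$.
\end{Thm}

For $n=1$ we have $D_0=X_1$ and $D_1=X_2$. Both bases then consist of the
$\iota$-invariant rescalings of the Laurent monomials in these two
elements. \emph{From now on $n\ge2$.} We deduce the theorem from the
following weaker statement, which is proved in Section~\ref{Ssec:end}.

\begin{Thm}\label{Thm:positive}
For every simple object $\Ff\in\Cc$, the coefficients of $\Phi^{-1}[\Ff]$
in the basis $\Bloc$ belong to $\N[q^{\pm1/2}]$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
For $P\in\mathscr{P}_n$ write $\Phi^{-1}P=\sum_{b\in\Bloc}c_{P,b}\,b$. The
$c_{P,b}$ lie in $\N[q^{\pm1/2}]$. They are invariant under
$q^{1/2}\mapsto q^{-1/2}$, because $\iota$ fixes both bases.

Fix $\bfa\in\N^{2n}$. The element $\Phi(\widetilde E(\bfa))$ is the class
of a twisted convolution of objects $\Pp_\ell$. It therefore equals
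$\sum_Pm_PP$ with $m_P\in\N[q^{\pm1/2}]$. By Theorem~\ref{Thm:Kimura},
\[
\sum_Pm_P\,c_{P,\widetilde B(\bfa)}=1,\qquad
\sum_Pm_P\,c_{P,b}\in q^{-1}\Z[q^{-1}]\quad(b\ne\widetilde B(\bfa)).
\]
No cancellation occurs in these sums. Hence
$m_Pc_{P,\widetilde B(\bfa)}=1$ for some $P$, and bar-invariance gives
$c_{P,\widetilde B(\bfa)}=m_P=1$. For this $P$, every other $c_{P,b}$ is
bar-invariant and lies in $q^{-1}\Z[q^{-1}]$, so it is zero. Thus
$\Phi(\widetilde B(\bfa))=P$.

The operations $-\odot\Phi(D_i^{-1})$ preserve $\iota$-invariance. They also
preserve classes of simple objects, since $\Phi(D_i)$ is the class of an
invertible object. Therefore $\Phi(\Bloc)\subset\mathscr{P}_n$. Both sets
are bases, so they are equal.
\end{proof}

\subsection{Quiver Hecke algebras}
For a word $\bi=(i_1,\dots,i_r)\in\{0,1\}^r$ put
$|\bi|=\alpha_{i_1}+\dots+\alpha_{i_r}$ and $e_\bi=e_{i_1}\cdots e_{i_r}$.
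Consider the skew group algebra
\[
\Bigl(\bigoplus_{\bi}\C[z_1,\dots,z_r]
[(z_j-z_k)^{-1}\mid j\ne k]\,1_\bi\Bigr)\rtimes\mathfrak{S}_r,
\]
where the $1_\bi$ are orthogonal idempotents and $\mathfrak{S}_r$ permutes
both variables and letters. Let $s_k$ be the simple transpositions, and
define $\tau_k=\sigma_k+\epsilon_k$ by
\begin{equation}\label{Eq:tau}
(\sigma_k1_\bi,\ \epsilon_k1_\bi)=
\begin{cases}
\bigl((z_k-z_{k+1})^{-1}s_k1_\bi,\ -(z_k-z_{k+1})^{-1}1_\bi\bigr)
&\text{if }i_k=i_{k+1},\\
\bigl((-1)^{i_k}(z_k-z_{k+1})s_k1_\bi,\ 0\bigr)
&\text{if }i_k\ne i_{k+1}.
\end{cases}
\end{equation}
The subalgebra $R_r$ generated by the $1_\bi$, $z_k$ and $\tau_k$ is the
quiver Hecke algebra of the Kronecker quiver, with
$Q_{01}(u,v)=(u-v)^2$; see~\cite{KL09} and~\cite[Section 3.2]{Rou08}. It is
graded by $\deg z_k=2$ and $\deg s_k=0$. Let $R_r'$ be the subalgebra with
the same generators except $\tau_1$. The basis theorem for $R_r$ gives
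\begin{equation}\label{Eq:cosets}
R_r=\sum_{k=1}^{r}\tau_{k-1}\cdots\tau_1R_r'.
\end{equation}

\begin{Thm}[{\cite{VV11}, \cite[Section 5.4]{Rou12}}]\label{Thm:VV}
Let $V$ be a finite-dimensional graded $R_r$-module. Then
$e_\bi\mapsto\dim_q1_\bi V$ defines an element of $A$, and this element is
an $\N[q^{\pm1}]$-linear combination of elements of $\mathbf{B}^*$.
\end{Thm}

The statement is insensitive to reversing words or inverting $q$, because
$\mathbf{B}$ is stable under the corresponding symmetries of $U^+$.

\subsection{Moving objects}
Let $\Mm_1=\Pp_{n+1}$. Let $\Mm_0$ be the constant line bundle
$\det(L_0/tL_0)^{-1}[\frac{n-1}2]$ on the projective space
$\{L\supset L_0\mid\dim L/L_0=1\}$, with a twist to be fixed in
Proposition~\ref{Prop:derivation}. The object $\Mm_i$ is simple of weight
$-\alpha_i$.

Let $S=\Spec\C[z_1,\dots,z_r]$, where each $z_k$ has the same weight as
$t$. The Beilinson--Drinfeld Grassmannian $\Gr_S$ parametrizes
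$\C[t]$-lattices which agree with $L_0=\C[t]^n$ away from the points
$t=0,z_1,\dots,z_r$. We consider complexes on $\Gr_S$ which are equivariant
under $\C^\times$ and under the jets of $GL_n$ along these points. They have
an $\Oo_S$-linear convolution compatible with base change; see~\cite{CW19}.
Replacing $t$ by $t-z$ in the definitions gives families $\Pp_\ell(z)$ and
$\Mm_i(z)$. An object $\Ff\in\Cc$ gives a constant family placed at $t=0$.

By a \emph{product} we mean a convolution of such families, in which each
variable is used once and at most one factor is constant. Where the points
are distinct, $\Gr_S$ and the group of jets factorize, and a product becomes
the external product of its factors. So any two orderings of the factors
are related there by a canonical isomorphism $c$ of degree $0$. These
isomorphisms are compatible with composition and convolution. To define $c$
one needs to invert only the differences of those points whose order
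changes.

Let $Y$ be a product, and let $V$ be a finite-dimensional graded
$\Oo(S)$-module. Then $Y\otimes^{\mathbb{L}}_{\Oo(S)}V$ is a complex on
$\Gr$. It is an iterated extension of twists of the fibre of $Y$ at the
origin, so it belongs to $\Cc$ and is exact in $V$. Let $\mathfrak{m}$ be
the ideal of the origin. Taking $V=\Oo(S)/\mathfrak{m}^m$ for all $m$, we get
an object $\widehat Y$ of the abelian category of pro-objects of $\Cc$. It
is the convolution of the completions of the factors. In particular we get
$\hM_i$, with an endomorphism $z$ whose cokernel is $\Mm_i$.

A nonzero homogeneous polynomial of total degree $l$ in the $z_k$ defines an
injection $\Oo(S)/\mathfrak{m}^m\to\Oo(S)/\mathfrak{m}^{m+l}$. Hence it acts
injectively on $\widehat Y$. Morphisms of coherent complexes, and equalities
between them, extend from a principal open subset of $S$ after clearing
denominators. We may therefore regard $c$ as a \emph{rational morphism}
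between completions, that is, a morphism divided by a homogeneous
polynomial. Identities which hold generically on $S$ remain true for these
rational morphisms.

\begin{Lem}\label{Lem:flop}
\begin{enumerate}
\item For $\ell\ge1-n$, the map
$(z-w)c\colon\Pp_\ell(w)*\Mm_0(z)\to\Mm_0(z)*\Pp_\ell(w)$ extends to a
morphism. It is invertible if $\ell\le n-1$. If $\ell=n$, its cone is a
line bundle in degree $0$ on $\{L=L_0,\ z=w\}$.
\item The map $(z-w)c\colon\Mm_0(z)*\Mm_1(w)\to\Mm_1(w)*\Mm_0(z)$ extends
to a morphism.
\item The map $c\colon\Mm_i(w)*\Mm_i(z)\to\Mm_i(z)*\Mm_i(w)$ extends to a
morphism whose restriction to $z=w$ is $\pm\id$.
\end{enumerate}
\end{Lem}

\begin{proof}
We omit shifts and twists, which are the same for both orderings. The
product with the point $w$ first is $R\pi_*\Ll$. Here $\Ll$ is a line bundle
on the smooth variety $Y$ of chains $(L_0,L_1,L_2)$ modified first at $w$
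and then at $z$, and $\pi$ forgets $L_1$. The other product is
$R\pi'_*\Ll'$, defined by a variety $Y'$ of chains $(L_0,L_1',L_2)$.

In each case we shall find $Z\subset Y$ of codimension $m\ge2$, cut out by a
section of a vector bundle of rank $m$. The map $\pi$ is injective on
$U=Y\setminus Z$ and is a $\PP^{m-1}$-bundle on $Z$. On the fibres the
normal bundle of $Z$ is $\Oo(-1)^{\oplus m}$. Let $\Ii$ be the ideal of $Z$,
and let $e$ be the degree of $\Ll$ on the fibres. There $\Ii^s/\Ii^{s+1}$ is
a sum of copies of $\Oo(s)$, so the theorem on formal functions gives
\begin{equation}\label{Eq:vanishing}
R^{>0}\pi_*(\Ii^s\Ll)=0\qquad\text{if }e+s>-m .
\end{equation}
Since $m\ge2$, the sheaf $\pi_*\Ll$ is the direct image of $\Ll|_U$. The
same holds for $Z'\subset Y'$, and we shall identify $U$ with
$Y'\setminus Z'$ over $\Gr_S$.

(1) Here $Y=\{L_0\supset L_1\subset L_2\}$ and
$Y'=\{L_0\subset L_1'\supset L_2\}$. Writing $\delta(L)=\det(L/(t-z)L)$, we
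have
\[
\Ll=(L_0/L_1)^\ell\otimes\delta(L_1)^{-1},\qquad
\Ll'=\delta(L_0)^{-1}\otimes(L_1'/L_2)^\ell .
\]
Both $Z$ and $Z'$ are given by $L_2=L_0$, which forces $z=w$. They are the
zero schemes of the natural maps
\[
L_2/L_1\to(t-z)^{-1}L_0/L_0\qquad\text{and}\qquad L_2/(t-z)L_2\to L_1'/L_0 .
\]
Thus $m=n$, and the degrees of $\Ll$ and $\Ll'$ are $\ell$ and $-\ell$. The
complements are identified by $L_1=L_0\cap L_2$ and $L_1'=L_0+L_2$.

On $U$, the map $c\colon\Ll\to\Ll'$ is induced by the isomorphism
$L_0/L_1\to L_1'/L_2$ and the natural map $\delta(L_1)\to\delta(L_0)$. The
latter is $z-w$ times an isomorphism, since locally $L_1$ is spanned by
$(t-w)v_1,v_2,\dots,v_n$ for a basis $v_1,\dots,v_n$ of $L_0$. Hence
$u=(z-w)c$ is an isomorphism on $U$. For $\ell>-n$,
\eqref{Eq:vanishing} gives the morphism
\[
R\pi_*\Ll=\pi_*\Ll\xrightarrow{\ u\ }\pi'_*\Ll'\longrightarrow R\pi'_*\Ll',
\]
and shows that it is invertible if also $\ell<n$. For $\ell=n$, apply
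\eqref{Eq:vanishing} on $Y'$ with $s=1$. It identifies the cone with
$R\pi'_*(\Ll'|_{Z'})$, which is a line bundle in degree $n-1$. The omitted
shift $[n-1]$ moves it to degree $0$.

(2) Keep this notation, with $\ell=n+1$. The function $z-w$ lies in the
ideal $\Ii'$ of $Z'$. By \eqref{Eq:vanishing} with $s=2$, we can form
\[
R\pi'_*\Ll'\xrightarrow{(z-w)^2}R\pi'_*(\Ii'^2\Ll')=\pi'_*(\Ii'^2\Ll')
\subset\pi'_*\Ll'\xrightarrow{u^{-1}}\pi_*\Ll=R\pi_*\Ll .
\]
Generically this is $z-w$ times the inverse of the map $c$ in (1), as
required.

(3) For $i=1$ we have $Y=\{L_0\supset L_1\supset L_2\}$. Take for $Z$ the
zero scheme of $t-z\colon L_0/L_1\to L_0/L_2$, so that $m=2$. The
complements are identified by $L_1'=(t-z)L_0+L_2$, and $L_1'=L_1$ when
$z=w$. For $i=0$, pass to dual lattices to get the same varieties. In both
cases $e=0$, so both products are direct images from $U$.

Exchanging $z$ and $w$ identifies $Y'$ with $Y$. This gives an involution
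of $U$ which fixes the irreducible divisor $\{z=w\}$ pointwise. The map $c$
is a lift of this involution to $\Ll$, defined off the divisor, with square
$1$. Hence it has order zero along the divisor, and it restricts there to
$\pm1$. Finally, the restriction of $R\pi_*\Ll$ to $z=w$ is the sheaf
$\pi_*(\Ll|_{z=w})$, whose sections are determined on $U$.
\end{proof}

From now on we multiply $c$ by the sign in (3) for each exchange of two
factors $\Mm_i$ with the same $i$. This preserves the compatibility with
composition. Put $\hM=\hM_0\oplus\hM_1$, and number the factors of
$\hM^{*r}$ \emph{from right to left}. Let $z_k$ be the variable of the
$k$th factor, and let $1_\bi$ be the projection to
$\hM_{i_r}*\dots*\hM_{i_1}$. Let $s_k$ be the rational endomorphism $c$
which exchanges the factors $k$ and $k+1$.

\begin{Prop}\label{Prop:action}
The formulas \eqref{Eq:tau} define a graded action of $R_r$ on $\hM^{*r}$.
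\end{Prop}

\begin{proof}
The skew group algebra acts by rational endomorphisms. So it suffices to see
that each $\tau_k1_\bi$ is a morphism. For $i_k\ne i_{k+1}$ this follows from
Lemma~\ref{Lem:flop}(1), with $\ell=n+1$, and Lemma~\ref{Lem:flop}(2). For
$i_k=i_{k+1}$, Lemma~\ref{Lem:flop}(3) shows that $s_k-1$ is a morphism whose
image lies in that of the monomorphism $z_k-z_{k+1}$.
\end{proof}

\subsection{Kashiwara operators as commutators}
Put $y_i=[\Mm_i]$, so that $y_1=x_0$. For $x\in\KK\otimes\Q(q^{1/2})$ of
weight $\gamma$ and $N\in\Z$, define
\[
\partial_i^N(x)=\frac{y_ix-q^{2N+(\alpha_i,\gamma)}xy_i}{1-q^2},
\qquad\partial_i=\partial_i^0 .
\]

\begin{Prop}\label{Prop:derivation}
For a suitable twist of $\Mm_0$, the operators $e_i'$ preserve
$\mathscr{A}_n\otimes\Q(q^{1/2})$, and on this algebra
$\Phi\,e_i'=q^{1/2}\partial_i\,\Phi$.
\end{Prop}

\begin{proof}
The operators $\partial_i$ satisfy the rule \eqref{Eq:Leibniz}. So it is
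enough to check the assertions on $X_k$ for $1\le k\le2n$. Note that
$e_i'X_k=q^{1/2}\psi({}_ir(E_k))$, that $(\alpha_0,\beta_k)=2$, and that
$(\alpha_1,\beta_k)=-2$.

Let $i=0$. Restrict the morphism of Lemma~\ref{Lem:flop}(1), which has
degree $2$, to $z=w=0$. For $2\le k\le2n$ we obtain $\partial_0x_k=0$. For
$k=1$ we obtain $y_0x_1-q^2x_1y_0=(1-q^2)[\chi]$, where $\chi$ is a
one-dimensional representation placed at $L_0$. It has weight $0$, so it is
a twist of the unit object. We choose the twist of $\Mm_0$ so that
$\partial_0x_1=1$. On the other side, $e_0'X_1=q^{1/2}$. For $k\ge2$ we have
$T_0^{-1}E_k\in U^+$, and hence ${}_0r(E_k)=0$ by~\cite[38.1.6]{Lus93}.

Let $i=1$. We have $e_1'X_1=0$, and $\partial_1x_1=0$ by
\eqref{Eq:quadratic} with $(j,k)=(0,1)$. Let $k\ge2$. Since
$T_1E_k\in U^+$, we have $r_1(E_k)=0$, again by~\cite[38.1.6]{Lus93}. The
commutation formula \cite[3.1.6]{Lus93} therefore reads
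\[
{}_1r(E_k)=(q-q^{-1})\bigl(K_1f_1E_k-q^{-2}E_kK_1f_1\bigr).
\]
Apply $\theta$, which sends $E_k$ to $E_{k+1}$ and $K_1f_1$ to
$-q^{-2}E_1$. By Lemma~\ref{Lem:quadratic}, the result is
\[
-q^{-2}(q-q^{-1})\bigl(E_1E_{k+1}-q^{-2}E_{k+1}E_1\bigr)
=-q^{-2}(q-q^{-1})\bigl(q^{-2}E_2E_k-E_kE_2\bigr).
\]
Applying $\theta^{-1}$ and $\psi$, we find
\[
e_1'X_k=q^{1/2}\,\frac{q^{-2}X_1X_{k-1}-X_{k-1}X_1}{1-q^2}.
\]
By \eqref{Eq:quadratic} with $j=0$, its image under $\Phi$ is
$q^{1/2}\partial_1x_k$.
\end{proof}

\subsection{The module attached to a simple sheaf}\label{Ssec:end}
Fix a simple object $\Ff\in\Cc$ of weight $\gamma$. Choose $N\in\N$ so large
that
\[
z^{N+(\alpha_i,\gamma)/2}\,c\colon\Ff*\hM_i\to\hM_i*\Ff
\]
is a morphism for $i=0,1$. Let $\rho\colon\Ff*\hM\to\hM*\Ff$ be the sum of
these two morphisms. Put $W_r=\hM^{*r}*\Ff$, and for $r\ge1$ let
\[
\rho_r=\tau_{r-1}\cdots\tau_1\circ(\id*\rho)\colon W_{r-1}*\hM\to W_r .
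\]
Define subobjects $J_r\subset W_r$ and quotients $H_r$ by
\[
J_0=0,\qquad J_r=\hM*J_{r-1}+\Img\rho_r,\qquad H_r=W_r/J_r .
\]
The subobject $I=\hM^{*(r-1)}*\Img\rho$ is stable under $R_r'$, and
$J_r=\sum_{k=1}^r\tau_{k-1}\cdots\tau_1I$. So $J_r=R_rI$ by
\eqref{Eq:cosets}, and $R_r$ acts on $H_r$. Put $H_\bi=1_\bi H_r$.

\begin{Prop}\label{Prop:cokernel}
The pro-object $H_\bi$ belongs to $\Cc$, and
$[H_\bi]=\partial^N_{i_r}\cdots\partial^N_{i_1}[\Ff]$.
\end{Prop}

\begin{proof}
We argue by induction on $r$, starting from $H_0=\Ff$. In $W_{r-1}*\hM$, let
$z_r$ denote the variable of the factor on the right. Put
$\Delta=z_r\prod_{j<r}(z_r-z_j)$. The $z_j$ with $j<r$ are nilpotent on
$H_{r-1}$, since they have positive degree and $H_{r-1}$ has finite length.
Hence on $H_{r-1}*\hM$ and on $\hM*H_{r-1}$ the endomorphism $\Delta$
divides a power of $z_r$, and $z_r$ divides $\Delta$. In particular $\Delta$
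is injective on both objects.

Let $C\colon W_{r-1}*\hM\to\hM*W_{r-1}=W_r$ be the rational isomorphism $c$
which moves the factor on the right to the far left. For $m\gg0$, both
$\Delta^mC$ and $\Delta^mC^{-1}$ are morphisms. The subobject $J_{r-1}$ is
the sum of the images of the morphisms $\id*\rho_k$ with $k<r$. These are
combinations of reorderings $c$, with coefficients rational in
$z_1,\dots,z_{r-1}$. They therefore commute with $\Delta$ and with moving a
further factor from right to left. So for $m\gg0$ the morphisms
$\Delta^mC^{\pm1}$ descend to morphisms
\[
C^+\colon H_{r-1}*\hM\to\hM*H_{r-1},\qquad
C^-\colon\hM*H_{r-1}\to H_{r-1}*\hM ,
\]
and both composites equal $\Delta^{2m}$.

Now compare $\rho_r$ with $C$. We have
\[
\tau_{r-1}\cdots\tau_1=\sigma_{r-1}\cdots\sigma_1+
\sum_{k=1}^{r-1}(\sigma_{r-1}\cdots\sigma_{k+1}\epsilon_k)\,
\tau_{k-1}\cdots\tau_1 .
\]
In the bracket, move all denominators to the left. They become distinct
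factors $z_r-z_j$ of $\Delta$. On each idempotent, what remains is a product
of elements $\tau_j$ and $s_j=1+(z_j-z_{j+1})\tau_j$ with $j>k$. Thus
$\Delta$ times the bracket preserves $\hM^{*(r-k)}*J_k$. This subobject
contains $\tau_{k-1}\cdots\tau_1I$ and is contained in $\hM*J_{r-1}$.
So, after multiplication by $\Delta$, the sum over $k$ contributes nothing
modulo $\hM*J_{r-1}$.

Write $\bi=(\bj,i)$. On the summand $1_\bj W_{r-1}*\hM_i$ the remaining term
is
\[
\sigma_{r-1}\cdots\sigma_1\circ(\id*\rho)=gC,\qquad
g=\pm z_r^{N+(\alpha_i,\gamma)/2}\prod_{j<r}
(z_r-z_j)^{-(\alpha_i,\alpha_{i_j})/2}.
\]
Choose $l\ge1$ such that $g'=\Delta^lg$ is a polynomial. It divides a power
of $\Delta$. We have shown that $\Delta^{m+l}\rho_r$, followed by the
projection to $\hM*H_{r-1}$, is induced by $g'C^+$. As $\Delta$ is injective
on the target, $\rho_r$ itself descends to a morphism $\bar\rho$, and
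$\Delta^{m+l}\bar\rho=g'C^+$.

It follows that $\bar\rho$ is injective, commutes with $z_1,\dots,z_r$, and
has degree $\deg g=2N+(\alpha_i,\gamma-|\bj|)$. Its cokernel is $H_\bi$ by
the definition of $J_r$. So we have an exact sequence
\[
0\to q^{2N+(\alpha_i,\gamma-|\bj|)}H_\bj*\hM_i\xrightarrow{\ \bar\rho\ }
\hM_i*H_\bj\to H_\bi\to0 .
\]
The identity $\bar\rho\,\Delta^{m+l}C^-=g'\Delta^{2m}$ shows that $H_\bi$ is
killed by a power $z_r^a$. It is thus a quotient of
$(\hM_i/z^a\hM_i)*H_\bj$, which lies in $\Cc$. Since $\Cc$ is Artinian,
$H_\bi\in\Cc$. Finally, the snake lemma for the action of $z_r$ on the
sequence gives
\[
(1-q^2)[H_\bi]=y_i[H_\bj]-q^{2N+(\alpha_i,\gamma-|\bj|)}[H_\bj]\,y_i .
\]
By induction $[H_\bj]$ has weight $\gamma-|\bj|$, so
$[H_\bi]=\partial_i^N[H_\bj]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:positive}]
Put $D=(D_0\odot D_1)^N$ and $\lambda=N(\varpi_0+\varpi_1)$. Increasing $N$,
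we may assume that
\[
\xi=\Phi^{-1}[\Ff]\cdot D\in\mathscr{A}_n .
\]
Let $\beta$ be the weight of $\xi$, and let $r$ be the height of $\beta$.
The element $D$ has weight $\lambda-w_n\lambda$, and $y_i$ has weight
$-\alpha_i$. So \eqref{Eq:frozen} gives
$q^{(\alpha_i,\lambda-w_n\lambda)}\Phi(D)y_i=q^{2N}y_i\Phi(D)$, and hence
$\partial_i(x\Phi(D))=\partial_i^N(x)\Phi(D)$ for all $x$. For
$|\bi|=\beta$, Propositions~\ref{Prop:cokernel}
and~\ref{Prop:derivation} now yield
\[
[H_\bi]\,\Phi(D)=\partial_{i_r}\cdots\partial_{i_1}\Phi(\xi)
=q^{-r/2}\,\Phi(e'_{i_r}\cdots e'_{i_1}\xi)=q^{-r/2}\,\xi(e_\bi).
\]
The element $\Phi(D^{-1})$ is the class of a simple object $\mathcal{G}$.
Consequently all composition factors of $H_\bi$ are twists of
$\mathcal{G}$, and their graded multiplicity is $q^{-r/2}\xi(e_\bi)$.

The algebra $R_r$ acts on $H=\bigoplus_{|\bi|=\beta}H_\bi$ and preserves its
socle filtration. Let $\operatorname{gr}H$ be the associated semisimple
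object. Then
\[
V=\bigoplus_{a\in\frac12\Z}\Hom(q^a\mathcal{G},\operatorname{gr}H)
\]
is a finite-dimensional graded $R_r$-module with
$\dim_q1_\bi V=q^{-r/2}\xi(e_\bi)$ for every word $\bi$ of length $r$. Apply
Theorem~\ref{Thm:VV} to its parts of integral and of half-integral degree.
We find that $\xi$ is an $\N[q^{\pm1/2}]$-linear combination of elements of
$\mathbf{B}^*$. Since $\xi\in\mathscr{A}_n$, Theorem~\ref{Thm:Kimura} shows
that these are rescalings of elements $\widetilde B(\bfa)$. Each
$\widetilde B(\bfa)D^{-1}$ belongs to $q^{\Z/2}\Bloc$. Therefore
$\Phi^{-1}[\Ff]=\xi D^{-1}$ has nonnegative coefficients in $\Bloc$.
\end{proof}

\end{document}
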